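\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title[Central Zeros of Hyperelliptic L-functions]{A Short Proof of Li's Theorem on Central Zeros of Hyperelliptic L-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of W. Li's lower bound for the number of quadratic characters of $\F_q(t)$ whose L-function is zero at $s=1/2$. It uses one supersingular elliptic curve, three explicit substitutions and the prime number theorem for $\F_q[t]$. No squarefree sieve, Honda--Tate theory, classification of Jacobians or computer search is needed. For $q=3$ the proof raises the exponent in the bound from $1/5$ to $1/3$.
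\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Chowla \cite{Chowla} predicts that $L(1/2,\chi)\neq0$ for every quadratic Dirichlet character $\chi$. Soundararajan \cite{Sound} proved this for at least seven eighths of the characters $\chi_{8d}$ with $d$ odd, positive and squarefree. This paper concerns the same question over a rational function field, where exceptions do occur.

Fix a power $q=p^e$ of an odd prime and put $k=\F_q(t)$. By a prime we mean a monic irreducible polynomial, and we write $|D|=q^{\deg D}$. For a squarefree $D\in\F_q[t]$, let $\chi_D(P)$ be $1$, $-1$ or $0$ according as the prime $P$ is split, inert or ramified in $k(\sqrt D)$, and let
\[
L(s,\chi_D)=\prod_P\bigl(1-\chi_D(P)|P|^{-s}\bigr)^{-1}.
\]

\begin{Definition}
Let $g(N)$ be the set of monic squarefree $D\in\F_q[t]$ such that $|D|<N$ and $L(1/2,\chi_D)=0$.
\end{Definition}

Bui and Florea \cite{BF} showed that, asymptotically, fewer than $6\%$ of the $D$ of odd degree have a central zero. Recent preprints show that the proportion tends to zero: Koymans, Pagano and Shusterman \cite{KPS} treat odd degree and $q\equiv1\bmod 8$, and Shen \cite{Shen} treats the general case.

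In the other direction, Li \cite{Li} proved that $|g(N)|\gg_\epsilon N^{\kappa-\epsilon}$ for every $\epsilon>0$ and all large $N$. Here $\kappa=1/2$ for $e$ even, $\kappa=1/3$ for $e$ odd and $q\ne3$, and $\kappa=1/5$ for $q=3$. Her proof first finds one curve with Frobenius eigenvalue $\sqrt q$. The three cases use Honda--Tate theory, the classification of isogeny classes of genus $2$ Jacobians \cite{HNR}, and a computer search. She then counts covers of that curve with Poonen's squarefree sieve \cite{Poonen}. The extensions to characters of higher order in \cite{DL,CDLL} also rely on a sieve. We prove the following without any of these tools.

\begin{Theorem}\label{main}
For all sufficiently large $N$, with implied constants depending only on $q$:
\begin{enumerate}
\item if $e$ is even, then $|g(N)|\gg N^{1/2}/(\log N)^2$;
\item if $e$ is odd, then $|g(N)|\gg N^{1/3}/(\log N)^2$.
\end{enumerate}
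\end{Theorem}

This contains all three cases of Li's theorem. To our knowledge the exponent $1/3$ for $q=3$ is new.

As in \cite{Li}, our polynomials $D$ are the squarefree parts of the values $F(u,v)$ of a binary form. We write down forms $F$ that have a quadratic factor $Q$ with constant coefficients. We can then make $Q(u,v)$ a prescribed large prime, or a product of two large primes. These primes divide $D$, so $D$ determines them up to a bounded number of choices. It does not matter whether the rest of $F(u,v)$ is squarefree.

\begin{Remark}
Several ingredients are borrowed. The use of maps between curves to force a central zero is Li's. Counting squarefree parts by their large prime factors goes back to Stewart and Top, and Proposition \ref{count} is a function field version of an easy case of \cite[Theorem 2]{ST}. Lemma \ref{exist} is classical; compare \cite[\S2]{AT}. Our sextic form for $p\ge5$ is a version of Scholten's genus $2$ curve \cite{Scholten}, which Costello \cite{Costello} applied to supersingular elliptic curves. For $p=3$ we use Howe's triple covers \cite[Lemma 3.1]{Howe}, with a parameter that depends on $t$. We prove everything we need from these sources and quote only textbook facts.
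\end{Remark}

\textbf{Outline of paper.} Section 2 reduces vanishing at $s=1/2$ to an equation involving one cubic polynomial. Section 3 counts squarefree parts. Section 4 gives the substitutions and proves Theorem \ref{main}. Section 5 comments on the case $q=3$.

\section{A Geometric Criterion for Vanishing at the Central Point}

Put $r=q$ if $e$ is even and $r=q^2$ if $e$ is odd, so that $\sqrt r$ is a power of $p$. Put $K=\F_r(t)$. We call a separable cubic $h\in\F_r[x]$ \emph{minimal} if both Frobenius eigenvalues of the elliptic curve $y^2=h(x)$ over $\F_r$ equal $\sqrt r$. An affine change of the variable $x$ over $\F_r$ preserves this property.

\begin{Lemma}\label{criterion}
Let $h$ be minimal and let $D\in\F_q[t]$ be monic, squarefree and nonconstant. If $h(X)=DY^2$ for some $X\in K$ and $Y\in K^*$, then $L(1/2,\chi_D)=0$.
\end{Lemma}

\begin{proof}
Let $C$ be the smooth projective curve $y^2=D(t)$ over $\F_q$, with Jacobian $J$, and let $\pi_j$ be the eigenvalues of Frobenius on the $2$-adic Tate module of $J$. By Weil's theorem, $\prod_j(1-\pi_jT)$ has integer coefficients and is the numerator of the zeta function of $C$. Thus $L(s,\chi_D)=\prod_j(1-\pi_jq^{-s})$, with an extra factor $1-q^{-s}$ when $\deg D$ is even; see \cite[\S11]{Milne} and \cite[Chapter 17]{Rosen}. We must show that some $\pi_j$ equals $\sqrt q$.

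Let $E$ be the curve $y^2=h(x)$. Since $DY^2$ is nonconstant, so is $X$. Hence $(t,y)\mapsto(X,yY)$ is a nonconstant map $\varphi\colon C\to E$ over $\F_r$. As $\varphi_*\varphi^*=[\deg\varphi]$, the pullback $\varphi^*\colon E\to J$ is injective on Tate modules. So $\sqrt r$ is an eigenvalue of the $r$-power Frobenius of $J$.

If $e$ is even, we are done. If $e$ is odd, then $\pi_j^2=q$ for some $j$. The numbers $\pm\sqrt q$ are conjugate over $\mathbb{Q}$, so both occur among the $\pi_j$.
\end{proof}

\begin{Lemma}\label{exist}
There is a minimal cubic $x(x-a)(x-b)$ with $a,b\in\F_r^*$.
\end{Lemma}

\begin{proof}
There is a $\lambda\in\overline{\F}_p\setminus\{0,1\}$ for which $E_\lambda\colon y^2=x(x-1)(x-\lambda)$ is supersingular, that is, $[p]$ is purely inseparable \cite[V.3.1, V.4.1]{Silverman}. Then $[\sqrt r]$ is purely inseparable of degree $r$. It is therefore the $r$-power Frobenius $E_\lambda\to E_{\lambda^r}$ followed by an isomorphism $\iota\colon E_{\lambda^r}\to E_\lambda$, which has the form $\iota(x,y)=(\alpha^2x+\beta,\alpha^3y)$ \cite[II.2.12, III.3.1]{Silverman}.

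Since $\sqrt r$ is odd, $[\sqrt r]$ fixes the points of order $2$. So $x\mapsto\alpha^2x+\beta$ sends $0,1,\lambda^r$ to $0,1,\lambda$ respectively. It follows that $\iota=\pm1$ and $\lambda\in\F_r$, and that the Frobenius of $E_\lambda$ over $\F_r$ is $\pm[\sqrt r]$. The curve $y^2=x(x-a)(x-a\lambda)$ is the quadratic twist of $E_\lambda$ by $a$. Take $a=1$ if the sign is $+$, and take $a$ to be a nonsquare in $\F_r$ otherwise.
\end{proof}

\section{Squarefree Parts of Values of Binary Forms}

Every nonzero element of $\F_q[t]$ can be written uniquely as $\alpha Dw^2$ with $\alpha\in\F_q^*$, $D$ monic and squarefree, and $w$ monic. We call $D$ its \emph{squarefree part}. Fix $\theta\in\F_{q^2}\setminus\F_q$ with $\theta^2\in\F_q$.

\begin{Proposition}\label{count}
Let $F=QH$ be a binary form of degree $n$. Assume that $Q\in\F_q[U,V]$ is a quadratic form with nonzero discriminant, and that $H\in\F_q[t][U,V]$ has no projective zero in common with $Q$. Then for large $N$ there are
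\[
\gg_F N^{2/n}/(\log N)^2
\]
nonconstant $D$ with $|D|<N$ that are squarefree parts of nonzero values $F(u,v)$, where $u,v\in\F_q[t]$ are linearly independent over $\F_q$. If $Q=UV$, we may also require that $u,v$ are monic and $\deg u>\deg v$.
\end{Proposition}

\begin{proof}
After a linear change of variables over $\F_q$, the form $Q$ is $UV$ or $U^2-\theta^2V^2$. For $m\ge1$ define a set $S_m\subset\F_q[t]$ as follows.
\begin{itemize}
\item If $Q=UV$, take the products $uv$ of a prime $u$ of degree $m+1$ and a prime $v$ of degree $m$.
\item If $Q=U^2-\theta^2V^2$, take the primes of degree $2m$. Over $\F_{q^2}$ each is a product of two conjugate factors $u\pm\theta v$ of degree $m$.
\end{itemize}
The number of primes of degree $m$ is asymptotic to $q^m/m$ \cite[Theorem 2.2]{Rosen}, so $|S_m|\gg q^{2m}/m^2$. Each $R\in S_m$ equals $Q(u,v)$ for a pair with $\deg u,\deg v\le m+1$. Since $R$ is squarefree and nonconstant, $u$ and $v$ are coprime and linearly independent over $\F_q$. Also $\deg F(u,v)\le nm+\delta$, where $\delta$ depends only on $F$.

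Let $\rho\in\F_q[t]$ be the resultant of the forms $Q$ and $H$, which is nonzero. Suppose that $m>\max(\delta,\deg\rho)$. If a prime factor $P$ of $R$ divided $H(u,v)$, then $(u:v)$ would be a common zero of $Q$ and $H$ modulo $P$. This would give $P\mid\rho$, which is impossible as $\deg P\ge m$. So $F(u,v)$ is nonzero and is divisible exactly once by each prime factor of $R$. Hence $R$ divides the squarefree part $D$ of $F(u,v)$.

Since $\deg D<(n+1)m$, at most $n$ primes of degree at least $m$ divide $D$. So at most $2^n$ elements of $S_m$ lead to the same $D$, and we obtain $\gg q^{2m}/m^2$ distinct $D$ of degree at most $nm+\delta$. Take the largest $m$ with $q^{nm+\delta}<N$.
\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Take $h$ from Lemma \ref{exist}, and apply Proposition \ref{count} with $Q=UV$ to
\[
F=V^4h(U/V)=UV(U-aV)(U-bV).
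\]
For monic $u,v$ with $\deg u>\deg v$, the value $F(u,v)$ is monic. So $F(u,v)=Dw^2$, where $D$ is its squarefree part, and $h(u/v)=D(w/v^2)^2$. By Lemma \ref{criterion}, all the $D$ counted by the proposition lie in $g(N)$.
\end{proof}

From now on $e$ is odd, so $K=k(\theta)$. A bar denotes the conjugation of $K$ over $k$, applied to the coefficients of a polynomial. Every element of $\F_q^*$ is a square in $K$, so a nonzero polynomial in $\F_q[t]$ agrees with its squarefree part up to a square in $K^*$. By Lemma \ref{criterion}, it suffices to find a minimal $h$ and a form $F=QH$ of degree $6$ as in Proposition \ref{count} such that, for $u,v\in\F_q[t]$,
\begin{equation}\label{goal}
vF(u,v)\ne0\ \Longrightarrow\ h(X)=F(u,v)Y^2\ \text{ for some }X\in K,\ Y\in K^*.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}(2) for $p\ge5$]
Start with the cubic of Lemma \ref{exist}. Since $p\neq3$, at most one of its roots is the average of the other two. Choose a root that is not, and move the other two to $\pm1$ by an affine change of variable. The chosen root moves to some $\mu\ne0$. If $\mu\in\F_q$, rescale the variable so as to multiply all three roots by $\theta$. Either way we get a minimal cubic of the form
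\[
h(x)=\gamma(x-\mu)(x^2-d),\qquad \gamma\in\F_{q^2}^*,\quad \mu\in\F_{q^2}\setminus\F_q,\quad d\in\F_q^*.
\]

Put $Z=U+\theta V$. Since $1,\mu$ is a basis of $\F_{q^2}$ over $\F_q$, we can write
\[
\gamma Z^2=A-\mu B
\]
with quadratic forms $A,B\in\F_q[U,V]$. Let $F=B(A^2-dB^2)$. Then
\[
h(A/B)=\frac{\gamma(A-\mu B)(A^2-dB^2)}{B^3}=F\cdot\Bigl(\frac{\gamma Z}{B^2}\Bigr)^2.
\]
This gives \eqref{goal}, because $vF(u,v)\ne0$ implies $Z(u,v)\ne0$ and $B(u,v)\ne0$.

The linear forms $Z$ and $\bar Z$ are independent. So $(\bar\mu-\mu)B=\gamma Z^2-\bar\gamma\bar Z^2$ has nonzero discriminant. Moreover $A$ and $B$ have no common projective zero, since it would be a zero of both $Z$ and $\bar Z$. Thus we may take $Q=B$ and $H=A^2-dB^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) for $p=3$]
Let $i\in\F_9$ satisfy $i^2=-1$. Then $i\notin\F_q$, as $e$ is odd. Take the additive polynomial
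\[
h(x)=x^3-ix.
\]
For $a,b\in\F_3$ we have $h(a+bi)=(a+b)(1-i)$, and $\pm(1-i)$ are nonsquares in $\F_9$ because $(1-i)^4=-1$. So $y^2=h(x)$ has exactly $4=9+1-6$ points over $\F_9$. Its Frobenius eigenvalues are therefore $3,3$ over $\F_9$ and $3^e,3^e$ over $\F_r$. Thus $h$ is minimal.

Put $\xi=t^3-it$ and $c=h(\xi)=t^9-t$. With $x$ a variable, define
\[
\ell=x-i,\qquad G=\ell^2\bar\ell-c^2,\qquad f=c\,G\bar G,\qquad X=\xi-\frac{ic\ell}{G}.
\]
Then $f\in\F_3[t][x]$ has degree $6$. Since $\ell-\bar\ell=i$, we have $\bar G=G-i\ell\bar\ell$. Using the additivity of $h$ and then $c^2=\ell^2\bar\ell-G$, we find
\begin{align*}
G^3h(X)/c&=G^3-\ell G^2+i\ell^3c^2\\
&=G^3-\ell G^2-i\ell^3G+i\ell^5\bar\ell\\
&=(G-i\ell\bar\ell)(G^2+i\ell^2G-\ell^4)=\bar G\,(G-i\ell^2)^2.
\end{align*}
In other words,
\begin{equation}\label{three}
h(X)=f\cdot\Bigl(\frac{G-i\ell^2}{G^2}\Bigr)^2.
\end{equation}
The numerator $G-i\ell^2=(x^3-x-c^2)+ix^2$ has no root in $k$. So \eqref{three} gives \eqref{goal} for the form
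\[
F(U,V)=V^6f\bigl(t^6-t^2+(t^4+1)U/V\bigr).
\]

It remains to find $Q$. We have $dG/dx=i\ell$ and $G-\bar G=i\ell\bar\ell$, so a repeated root of $f$ would have to be $\pm i$. But $f(\pm i)=c^5\ne0$, so $F$ has six distinct projective zeros. Finally,
\[
\bar G(i+\xi^2)=\xi^2(\xi^2-i)^2-c^2=0,\qquad i+\xi^2=t^6-t^2+(t^4+1)i.
\]
Hence $F(i,1)=0$, and we may take $Q=U^2+V^2$ and $H=F/Q$.
\end{proof}

\section{Remarks}

The starting curve that Li found by computer for $q=3$ is $y^2=t^9-t$, of genus $4$. The identity $h(t^3-it)=t^9-t$ and Lemma \ref{criterion} verify its central zero by hand.

No curve of genus $2$ over $\F_3$ has $\sqrt3$ as a Frobenius eigenvalue \cite[Theorem 1.1]{Howe}, which is why the exponent in \cite{Li} is smaller for $q=3$. We avoid this loss because Proposition \ref{count} allows $H$ to depend on $t$. The genus $2$ curve $y^2=f(x)$ in the last proof is defined over $\F_3(t)$, and it degenerates at every $t\in\F_3$.

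\begin{thebibliography}{99}

\bibitem{AT} R. Auer and J. Top, \emph{Legendre elliptic curves over finite fields}, J. Number Theory \textbf{95} (2002), 303--312.

\bibitem{BF} H. M. Bui and A. Florea, \emph{Zeros of quadratic Dirichlet $L$-functions in the hyperelliptic ensemble}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8013--8045.

\bibitem{Chowla} S. Chowla, \emph{The Riemann Hypothesis and Hilbert's Tenth Problem}, Gordon and Breach, 1965.

\bibitem{CDLL} A. Comeau-Lapointe, C. David, M. Lal\'in and W. Li, \emph{On the vanishing of twisted $L$-functions of elliptic curves over rational function fields}, arXiv:2207.00197.

\bibitem{Costello} C. Costello, \emph{Computing supersingular isogenies on Kummer surfaces}, ASIACRYPT 2018; Cryptology ePrint Archive 2018/850.

\bibitem{DL} R. Donepudi and W. Li, \emph{Vanishing of Dirichlet L-functions at the central point over function fields}, arXiv:2012.15319.

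\bibitem{Howe} E. W. Howe, \emph{Supersingular genus-two curves over fields of characteristic three}, arXiv:math/0604413.

\bibitem{HNR} E. W. Howe, E. Nart and C. Ritzenthaler, \emph{Jacobians in isogeny classes of abelian surfaces over finite fields}, Ann. Inst. Fourier \textbf{59} (2009), 239--289.

\bibitem{KPS} P. Koymans, C. Pagano and M. Shusterman, \emph{Chowla's non-vanishing conjecture over $\F_q(T)$}, arXiv:2609.11855.

\bibitem{Li} W. Li, \emph{Vanishing of hyperelliptic L-functions at the central point}, J. Number Theory \textbf{191} (2018), 85--103; arXiv:1801.02873.

\bibitem{Milne} J. S. Milne, \emph{Jacobian varieties}, in Arithmetic Geometry (Storrs, 1984), Springer, 1986, 167--212.

\bibitem{Poonen} B. Poonen, \emph{Squarefree values of multivariable polynomials}, Duke Math. J. \textbf{118} (2003), 353--373.

\bibitem{Rosen} M. Rosen, \emph{Number Theory in Function Fields}, Graduate Texts in Mathematics 210, Springer, 2002.

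\bibitem{Scholten} J. Scholten, \emph{Weil restriction of an elliptic curve over a quadratic extension}, preprint, 2003.

\bibitem{Shen} J. Shen, \emph{Chowla's nonvanishing conjecture over global function fields of odd characteristic}, arXiv:2612.34089.

\bibitem{Silverman} J. H. Silverman, \emph{The Arithmetic of Elliptic Curves}, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem{Sound} K. Soundararajan, \emph{Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$}, Ann. of Math. \textbf{152} (2000), 447--488.

\bibitem{ST} C. L. Stewart and J. Top, \emph{On ranks of twists of elliptic curves and power-free values of binary forms}, J. Amer. Math. Soc. \textbf{8} (1995), 943--973.

\end{thebibliography}

\end{document}
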